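\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\alt}{\operatorname{alt}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Lusternik--Schnirelmann--Borsuk theorem for maps of prime period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a fixed-point free homeomorphism of prime period $p\geq 5$ of a normal space $X$, and let $m=2\lfloor (p+1)/6\rfloor$. We prove that if $X$ is covered by $k\geq 3$ closed sets, none of which contains a pair $\{x,Tx\}$, then the genus of $X$ is at most $(k-3)m+2$. This value is attained for all $k$ and $p$, which solves a problem going back to Steinlein. The upper bound comes from a Tucker-type labeling of the stable sets of a cycle by their alternation number.

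We also show that for $p\geq 11$ and $n\geq 3$, the least number of such sets covering the sphere $S^n$ is exactly $4+\lfloor n/m\rfloor$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T$ be a homeomorphism of a normal space $X$. A {\em coloring of $X$ with $k$ colors} is a cover of $X$ by closed sets $F_1,\ldots,F_k$ such that $F_a\cap TF_a=\emptyset$ for all $a$. The least possible $k$ is the {\em color number} $\col(X)$. The theorem of Lusternik, Schnirelmann and Borsuk says that $\col(S^n)=n+2$ when $T$ is the antipodal map.

Suppose now that $T$ generates a free action of the cyclic group $Z_p$ of prime order $p$. The {\em genus} $g(X)$, due to Krasnosel'ski\u{\i} and \v{S}varc \cite{Sv66}, is the least $N$ such that there is an equivariant map from $X$ to the $N$-fold join $Z_p^{*N}$. For instance, $g(S^n)=n+1$. A space colored with $k$ colors has genus at most $k-1$ if $p=2$, and at most $k-2$ if $p=3$.

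In 1980, Steinlein \cite{St80} proved that for $p\geq 5$ and $k\geq 3$ such a space satisfies
$$g(X)\leq \frac{p-1}{2}(k-3)+2.$$
His motivation was the asymptotic fixed point conjecture, for which the dependence on $p$ is what matters. In 1984 he showed \cite{St84} that a sphere of genus $(j-1)(p-1)$ can be colored with $4j$ colors. For large $k$ and $p$, the largest possible genus thus lies between about $kp/4$ and about $kp/2$. To our knowledge this gap has remained open since.

\begin{problem}\label{pb}
Determine the largest genus $s_{k,p}$ of a normal free $Z_p$-space that has a coloring with $k$ colors.
\end{problem}

For arbitrary fixed-point free homeomorphisms of $n$-dimensional metric spaces, Aarts, Fokkink and Vermeer \cite{AFV96} proved the bound $\col(X)\leq n+3$. The dependence on $p$ came up again in topological dynamics, in the work of Tsukamoto, Tsutaya and Yoshinaga \cite{TTY22} and of Shi and Tsukamoto \cite{ST23} on periodic points.

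We solve Problem \ref{pb}. Throughout the paper, $p\geq 5$ is a prime and
$$m=2\left\lfloor\frac{p+1}{6}\right\rfloor .$$
Thus $m$ is the even integer such that $p=3m\pm1$.

\begin{thm}\label{main}
For every prime $p\geq 5$ and every $k\geq 3$, we have $$s_{k,p}=(k-3)m+2.$$
\end{thm}

The converse holds for every space, with a loss of only $2$ in the genus.

\begin{thm}\label{converse}
Let $k\geq 4$. Every free $Z_p$-space of genus at most $(k-3)m$ has a coloring with $k$ colors.
\end{thm}

The genus therefore determines the color number to within one. For spheres, a further argument gives the exact analogue of the Lusternik--Schnirelmann--Borsuk theorem. Recall that $Z_p$ can act freely on $S^n$ only when $n$ is odd.

\begin{thm}\label{sphere}
Let $Z_p$ act freely on $S^n$, with $n\geq 3$. If $p\geq 11$, or if $n\equiv 1\pmod 4$, then
$$\col(S^n)=4+\left\lfloor\frac{n}{m}\right\rfloor.$$
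\end{thm}

The idea behind the upper bound in Theorem \ref{main} is taken from Meunier's work on almost stable Kneser hypergraphs \cite{Me11}. When applying a $Z_p$-Tucker lemma, he labels a signed vector by its alternation number, and not by the size of its support. We do the same for the stable sets of the $p$-cycle. Labeling them by size costs $(p-1)/2$ units of genus per color, which is Steinlein's bound. Labeling them by alternation costs $m$.

\section{Notations and tools}

We identify $Z_p$ with $\Z/p\Z$, which is also the vertex set of the cycle $C_p$. The path with $\ell$ vertices is $P_\ell$. We write $\sigma^{k-1}$ for the simplex of probability vectors indexed by $[k]=\{1,\ldots,k\}$. The coordinates of $\sigma^{p-1}$ are indexed by $Z_p$. An equivariant continuous map is called a {\em $Z_p$-map}.

The following properties of the genus are standard \cite{Do83,Ma03,Sv66}.

\begin{lemma}\label{genus}\
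\begin{enumerate}
\item If there is a $Z_p$-map $X\to X'$, then $g(X)\leq g(X')$.
\item If a compact metric $Z_p$-space is the union of two invariant open sets, its genus is at most the sum of theirs. If the vertices of a simplicial $Z_p$-complex are split into invariant classes, its genus is at most the sum of the genera of the induced subcomplexes.
\item A compact metric free $Z_p$-space of dimension at most $N-1$ has genus at most $N$. There is a $Z_p$-map from $Z_p^{*N}$ to every $(N-2)$-connected $Z_p$-space.
\item {\em (Dold's theorem.)} An $(N-2)$-connected $Z_p$-space has genus at least $N$.
\end{enumerate}
\end{lemma}

For a graph $G$, the complex $\Ind(G)$ has the stable sets of $G$ as faces. The space $\Hom(G,K_k)$ consists of the families $(y_t)_{t\in V(G)}$ of points of $\sigma^{k-1}$ in which adjacent vertices receive points with disjoint supports. We use the following homotopy types. The first two are due to Kozlov \cite{Ko99}, and the third to Babson and Kozlov \cite{BK06}.

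\begin{lemma}\label{types}
The complex $\Ind(P_\ell)$ is contractible if $\ell\equiv 1\pmod 3$. We have $\Ind(C_p)\simeq S^{m-1}$. For $\ell\geq 2$, we have $\Hom(P_\ell,K_k)\simeq S^{k-2}$.
\end{lemma}

As in \cite{BK07}, we compare the two complexes
$$\sH_k=\Hom(C_p,K_k)\qquad\mbox{and}\qquad \sD_k=\Ind(C_p)^{*k}\simeq S^{km-1}.$$
The points of both are arrays $(y_{t,a})_{t\in Z_p,\,a\in[k]}$ of non-negative numbers with $y_{t,a}\,y_{t+1,a}=0$. In $\sH_k$ we require $\sum_a y_{t,a}=1$ for each $t$, and in $\sD_k$ we require $\sum_{t,a}y_{t,a}=1$. The group $Z_p$ acts freely on both by the shift $(Ty)_t=y_{t+1}$. The cells of $\sH_k$ are products of simplices. They are indexed by the $k$-tuples $(I_1,\ldots,I_k)$ of stable sets that cover $Z_p$, where $I_a=\{t:\,y_{t,a}>0\}$.

\begin{lemma}\label{universal}
A normal $Z_p$-space has a coloring with $k$ colors if and only if it has a $Z_p$-map to $\sH_k$. In particular, $s_{k,p}=g(\sH_k)$.
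\end{lemma}

\begin{proof}
The sets $\{y:\,y_{0,a}\geq 1/k\}$ color $\sH_k$, and colorings pull back along $Z_p$-maps. Conversely, by normality the sets of a coloring are contained in open sets $U_a$ with $U_a\cap TU_a=\emptyset$. Take a partition of unity $(\varphi_a)$ subordinate to them, and put $y_{t,a}=\varphi_a(T^tx)$.
\end{proof}

A non-empty stable set $I$ of $C_p$ cuts the circle $\R/p\Z$ into $|I|$ arcs, which we call its {\em gaps}. We define $\alt(I)$ to be the number of gaps of odd length. Equivalently, lift $I$ to $\Z$, give each element $t$ the sign $(-1)^t$, and count the sign changes over one period. This is a cyclic version of the alternation number of \cite{Me11}.

Since $p$ is odd, $\alt(I)$ is odd. Since $I$ is stable, an odd gap has length at least $3$, so that $3\alt(I)\leq p\leq 3m+1$. Hence
\begin{equation}\label{range}
\alt(I)\in\{1,3,\ldots,m-1\}.
\end{equation}

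In \cite{Me11}, nested vectors with the same alternation number have the same first non-zero term. A cycle has no first term, and we replace it by a point on a circle.

\begin{lemma}\label{alt}
Fix $w\in\{1,3,\ldots,m-1\}$. The order complex of the stable sets $I$ with $\alt(I)=w$, ordered by inclusion, has genus at most $2$.
\end{lemma}

\begin{proof}
Let $I^0\subset\cdots\subset I^r$ be a chain of such sets. Each odd gap of $I^0$ is a union of gaps of $I^j$, so it contains an odd one. The two sets have the same number of odd gaps. Therefore each odd gap of $I^0$ contains exactly one odd gap of $I^j$, and all odd gaps of $I^j$ arise in this way.

Lift each odd gap $G$ of $I^0$ to an interval of $\R$. Let $c_j(G)$ be the midpoint, in this interval, of the odd gap of $I^j$ contained in $G$. To the point with barycentric coordinates $(u_0,\ldots,u_r)$ in the simplex of the chain, assign
$$\sum_G\sum_{j=0}^r u_j\,c_j(G)\in\R/p\Z.$$
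This value does not depend on the lifts, because $\sum_j u_j=1$. The definitions for a chain and for a subchain agree on their common face, because the odd gaps are nested. So we have a continuous map to $\R/p\Z$.

Translating all the sets by $1$ adds $w$ to the value. Since $0<w<p$, translation by $w$ generates a free $Z_p$-action on $\R/p\Z$, and Lemma \ref{genus} applies.
\end{proof}

Three of the colors are treated together, using the winding number.

\begin{lemma}\label{three}
We have $g(\sH_3)\leq 2$.
\end{lemma}

\begin{proof}
Identify $\partial\sigma^2$ with $\R/3\Z$, the vertices being the integers. If $y\in\sH_3$, then every $y_t$ lies in $\partial\sigma^2$, and $y_{t+1}-y_t$ has a representative in $[1,2]$. Lift $y_0,y_1,\ldots,y_p$ to real numbers $\eta_0,\eta_1,\ldots,\eta_p$ with increments in $[1,2]$. Then $\eta_p-\eta_0=3q$, where $q$ is an integer in $[p/3,2p/3]$. This integer is a locally constant and invariant function of $y$.

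The mean $(\eta_0+\cdots+\eta_{p-1})/p$ is well defined and continuous as an element of $\R/3\Z$. The shift adds $3q/p$ to it. So each level set of $q$ has a $Z_p$-map to a circle with a free action, and hence to $Z_p^{*2}$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{universal}, we have to compute $g(\sH_k)$.

{\em Upper bound.} The vertices of the barycentric subdivision of $\sH_k$ are the tuples $(I_1,\ldots,I_k)$ of stable sets that cover $Z_p$. Let $a$ be the largest index with $I_a\neq\emptyset$.
\begin{itemize}
\item If $a\leq 3$, give the tuple the label $0$.
\item If $a\geq 4$, give it the label $(a,\alt(I_a))$.
\end{itemize}
The labels are invariant under $Z_p$, and by \eqref{range} there are at most $1+(k-3)m/2$ of them. The vertices labeled $0$ induce the subdivision of $\sH_3$. The subcomplex induced by the vertices labeled $(a,w)$ is mapped to the complex of Lemma \ref{alt} by $(I_1,\ldots,I_k)\mapsto I_a$. Each label therefore induces a subcomplex of genus at most $2$, and $g(\sH_k)\leq (k-3)m+2$.

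{\em Lower bound.} Put $N=(k-3)m+2+(p-1)$. We first construct an $(N-2)$-connected $Z_p$-complex $\sK$.

If $p=3m-1$, then $N=km$, and we take $\sK=\sD_k$.

If $p=3m+1$, then $N=km+2$. Regard $C_p$ as a one-dimensional complex. For each of its faces $\tau$, including the empty one, let $\sD_k^\tau=\Ind(C_p-\tau)^{*k}$. Define
$$\sK=\bigcup_\tau \sD_k^\tau*\tau\ \subseteq\ \sD_k*C_p.$$
The link of a vertex in $\Ind(C_p)$ is $\Ind(P_{3m-2})$. So is the link in $\Ind(P_{3m})$ of an end of the path. This complex is contractible by Lemma \ref{types}, and deleting a vertex with contractible link preserves the homotopy type. Hence each inclusion $\Ind(C_p-\tau)\subseteq\Ind(C_p)$ is a homotopy equivalence, and so is each inclusion $\sD_k^\tau\subseteq\sD_k$.

Starting from $\sD_k$, we obtain $\sK$ by attaching $\sD_k^\tau*\tau$ along $\sD_k^\tau*\partial\tau$, first for the vertices $\tau$ and then for the edges. We obtain $\sD_k*C_p$ in the same way from the pieces $\sD_k*\tau$. By the gluing lemma, $\sK\simeq \sD_k*C_p\simeq S^{km+1}$, which is $(N-2)$-connected.

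In both cases, write a point of $\sK$ as $(y,b)$. Here $y_{t,a}$ are its coordinates on the vertices of $\sD_k$, and $b_t$ are its coordinates on the vertices of $C_p$. In the first case $b=0$. At most two of the $b_t$ are positive, and $b_t>0$ forces $y_{t,a}=0$ for all $a$. Define an equivariant map $\rho:\sK\to\R^p$ by
$$\rho_t=\sum_a y_{t,a}-b_t.$$
Let $U$ be the open set where all the $\rho_t$ are positive, and $W$ the open set where they are not all equal.

These two sets cover $\sK$. Indeed, if $b\neq0$, then $\rho$ has a negative coordinate and a non-negative one. If $b=0$, then $\sum_t\rho_t=1$.

On $U$ we have $b=0$, and dividing $y_{t,a}$ by $\rho_t$ gives a $Z_p$-map $U\to\sH_k$. On $W$, subtracting the mean from $\rho$ and normalizing gives a $Z_p$-map to a sphere $S^{p-2}$ with a free action. Lemma \ref{genus} now gives
$$N\leq g(\sK)\leq g(\sH_k)+p-1,$$
that is, $g(\sH_k)\geq(k-3)m+2$.
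\end{proof}

For the converse, we first find $k-3$ color classes whose union meets every orbit. The rest of the space is then colored with the help of a continuous substitute for the time elapsed since the last visit to this union. Functions of this kind are familiar from marker arguments in dynamics \cite{Li99}.

\begin{proof}[Proof of Theorem \ref{converse}]
Let $g(X)\leq(k-3)m$. Since $\sD_{k-3}$ is $((k-3)m-2)$-connected, there is a $Z_p$-map $y:X\to\sD_{k-3}$. For $a\in[k-3]$, put $\varphi_a(x)=y_{0,a}(x)$. Then $\varphi_a(x)\varphi_a(Tx)=0$ and $\sum_{t,a}\varphi_a(T^tx)=1$. With $\delta=1/(2pk)$, our first $k-3$ color classes are
$$F_a=\{x:\,\varphi_a(x)\geq\delta\}.$$

Define the continuous functions
$$h(x)=\frac p\delta\max\Bigl(0,\ \max_a\varphi_a(x)-\delta\Bigr)\qquad\mbox{and}\qquad M(x)=\max_{0\leq j<p}\bigl(h(T^{-j}x)-j\bigr).$$
The closed set $Z=\{h=0\}$ contains every point outside the $F_a$. Each orbit has a point where $h\geq p$, so $M\geq 1$ everywhere.

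Suppose that $Tx\in Z$. The term $j=0$ in $M(Tx)$ and the term $j=p-1$ in $M(x)$ are then non-positive, so they do not attain the maximum. Comparing the remaining terms gives
$$M(Tx)=M(x)-1.$$
Cover $\R/2\Z$ by three closed arcs of length $2/3$. None of them contains two points differing by $1$. Their preimages in $Z$ under $M$ are the last three color classes.
\end{proof}

Theorems \ref{main} and \ref{converse} determine $\col(S^n)$ unless $n\equiv1\pmod m$. The remaining case needs the following lemma. Its proof is inspired by Schultz's comparison of the complexes $\Hom(C_p,G)$ with loop spaces \cite{Sc09}.

\begin{lemma}\label{hurewicz}
Let $k\geq4$ and $n=(k-3)m+1$. Assume that $m\geq4$ or that $k$ is odd. Then every continuous map $f:S^n\to\sH_k$ satisfies $f_*[S^n]=0$ in rational homology.
\end{lemma}

\begin{proof}
All homology groups in this proof are rational. Put $d=k-2$. We have $n>d$, and $n>2d-1$ if $m\geq 4$. By Serre's theorem \cite{Se51}, $\pi_i(S^d)$ is finite unless $i=d$, or $d$ is even and $i=2d-1$. So $\pi_i(S^d)$ is finite for all $i\geq n$.

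{\em Step 1: an auxiliary space.} For a non-empty proper subset $A$ of $Z_p$, let $Y_A$ be the space of families $(y_t)_{t\in A}$ of points of $\partial\sigma^{k-1}$ in which adjacent elements of $A$ receive points with disjoint supports. The set $A$ induces a disjoint union of paths and isolated vertices. By Lemma \ref{types}, $Y_A$ is homotopy equivalent to a product of spheres $S^d$.

For a chain $c=(A_0\subset\cdots\subset A_r)$ of such subsets, let $|c|$ be its simplex in the order complex. Let $Y$ be the space of all families $\phi=(\phi_c)$ of continuous maps $\phi_c:|c|\to Y_{A_0}$ with the following property: if $c'$ is a subchain of $c$, then on $|c'|$ the map $\phi_c$ is obtained from $\phi_{c'}$ by keeping only the coordinates in $A_0$. We give $Y$ the topology of uniform convergence.

We claim that $\pi_n(Y)$ is finite for every base point. Define $Y^{(r)}$ like $Y$, using only the chains with at most $r+1$ terms. Then $Y^{(0)}=\prod_A Y_A$ has finite $\pi_n$. The map $Y^{(r)}\to Y^{(r-1)}$ is a pullback of a finite product of restriction maps
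$$\operatorname{Map}(|c|,Y_{A_0})\longrightarrow \operatorname{Map}(\partial|c|,Y_{A_0}).$$
It is therefore a fibration, and each non-empty fiber is homotopy equivalent to a finite product of loop spaces $\Omega^rY_{A_0}$. Such a fiber has finite $\pi_n$, because $\pi_{n+r}(S^d)$ is finite. The claim follows by induction on $r$ from the homotopy exact sequence.

Each $y\in\sH_k$ defines a point $\iota(y)\in Y$, for which $\phi_c$ is constant and equal to $(y_t)_{t\in A_0}$. By the claim,
\begin{equation}\label{zero}
\iota_*f_*[S^n]=0\quad\mbox{in }H_n(Y).
\end{equation}

{\em Step 2: a boundary map that factors through $Y$.} Let $\sB\subseteq\sD_k$ be the subcomplex of the arrays in which some row $(y_{t,a})_{a\in[k]}$ is zero. Let $\sD'\subseteq\sD_k$ be the subcomplex of the arrays in which every row has a zero entry, and put $\sB'=\sB\cap\sD'$. The formula $\mu(y,\lambda)=(\lambda_ty_{t,a})$ defines a map of pairs
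$$\mu:\sH_k\times(\sigma^{p-1},\partial\sigma^{p-1})\longrightarrow(\sD',\sB')\subseteq(\sD_k,\sB).$$
It sends the product of $\sH_k$ with the interior of $\sigma^{p-1}$ homeomorphically onto $\sD_k\setminus\sB$. Hence $z\mapsto\mu_*(z\times[\sigma^{p-1}])$ is an isomorphism
\begin{equation}\label{thom}
H_n(\sH_k)\cong H_{n+p-1}(\sD_k,\sB).
\end{equation}

For $\lambda\in\partial\sigma^{p-1}$, let $\ell=\max_t\lambda_t$. The sets $A_s=\{t:\,\lambda_t>s\ell\}$, for $0\leq s\leq1/2$, form a chain of non-empty proper subsets of $Z_p$. Let $\tau(\lambda)$ be the point of the order complex whose barycentric coordinates are the distribution of $A_s$ for $s$ uniform in $[0,1/2]$. Let $\kappa(\lambda)$ be the probability vector proportional to $(\max(0,\lambda_t-\ell/2))_t$. Both depend continuously on $\lambda$, and the support of $\kappa(\lambda)$ is contained in every $A_s$. We can therefore define
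$$E:Y\times\partial\sigma^{p-1}\to\sB',\qquad E(\phi,\lambda)_t=\kappa_t(\lambda)\,\phi_c(\tau(\lambda))_t,$$
where $c$ is the chain supporting $\tau(\lambda)$, and the row is zero if $\kappa_t(\lambda)=0$. The $t$-th row is continuous where $\kappa_t>0$, by the compatibility of the $\phi_c$, and it tends to zero with $\kappa_t$. So $E$ is continuous.

We have $E(\iota(y),\lambda)=\mu(y,\kappa(\lambda))$, and the segment from $\kappa(\lambda)$ to $\lambda$ stays in $\partial\sigma^{p-1}$. Thus the restriction $\mu:\sH_k\times\partial\sigma^{p-1}\to\sB'$ is homotopic to $E\circ(\iota\times\mathrm{id})$. By \eqref{zero}, the class
$$\alpha=\mu_*\bigl(f_*[S^n]\times[\sigma^{p-1}]\bigr)\in H_{n+p-1}(\sD',\sB')$$
has zero boundary. So it comes from $H_{n+p-1}(\sD')$.

{\em Step 3: the map $H_{n+p-1}(\sD')\to H_{n+p-1}(\sD_k)$ is zero.} If $p=3m+1$, then $n+p-1=km+1$, and the target vanishes.

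Let $p=3m-1$. Then $n+p-1=km-1$, and the target is one-dimensional. The set $J=\{0,3,\ldots,3m-3\}$ is a maximal face of $\Ind(C_p)$. It occurs with non-zero coefficient in an $(m-1)$-cycle, as we now check. The sets containing at most one element of each of the pairs
$$\{2,3\},\ \{5,6\},\ \ldots,\ \{3m-4,3m-3\},$$
and nothing else, form an $(m-2)$-sphere in the link of the vertex $0$. This sphere bounds its cone with apex $0$, in which $J$ occurs. It also bounds a chain in the contractible complex $\Ind(C_p-0)=\Ind(P_{3m-2})$. The difference of the two chains is the required cycle.

Taking the join of $k$ copies, we get a cycle of $\sD_k$ in which the maximal face $J^{*k}$ occurs. The coefficient of a maximal face vanishes on boundaries, so the coefficient of $J^{*k}$ is a non-zero linear form on $H_{km-1}(\sD_k)$. This form vanishes on the cycles of $\sD'$, because $J^{*k}$ is not a face of $\sD'$. This completes Step 3.

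By Steps 2 and 3, the image of $\alpha$ in $H_{n+p-1}(\sD_k,\sB)$ is zero. By \eqref{thom}, $f_*[S^n]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Since $g(S^n)=n+1\leq(1+\lfloor n/m\rfloor)m$, Theorem \ref{converse} gives a coloring with $4+\lfloor n/m\rfloor$ colors. Suppose that $k=3+\lfloor n/m\rfloor$ colors suffice. By the definition of $k$ and Theorem \ref{main},
$$(k-3)m\leq n\leq(k-3)m+1.$$
As $n$ is odd and $m$ is even, $n=(k-3)m+1$. Since $n\geq 3$, we have $k\geq4$. If $p\geq11$, then $m\geq4$. Otherwise $m=2$ and $n\equiv1\pmod4$, so $k$ is odd. Lemma \ref{hurewicz} therefore applies.

Lemma \ref{universal} and Theorem \ref{main} give $Z_p$-maps
$$S^n\longrightarrow\sH_k\longrightarrow Z_p^{*(n+1)}.$$
By Lemma \ref{hurewicz}, their composition is zero on rational homology in degree $n$. Its target is homotopy equivalent to a wedge of $n$-spheres, so the composition is null-homotopic by the Hurewicz theorem. It thus extends to a $Z_p$-map $S^n*Z_p\to Z_p^{*(n+1)}$. But $S^n*Z_p$ is $n$-connected, which contradicts Dold's theorem.
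\end{proof}

\section{The index of periodic points}

Let $T$ be a fixed-point free homeomorphism of a compact metric space $X$. By compactness, $\col(X)$ is finite. The set $\operatorname{Per}_p(X)=\{x:\,T^px=x\}$ is a free $Z_p$-space. Its {\em index} is its genus minus one. Its {\em coindex} is the largest $n$ such that it receives a $Z_p$-map from $Z_p^{*(n+1)}$.

Tsukamoto, Tsutaya and Yoshinaga \cite{TTY22} proved that the index of $\operatorname{Per}_p(X)$ is $O(p)$, and asked how large it can be. Shi and Tsukamoto \cite{ST23} constructed a system for which the coindex tends to infinity. Linear growth can already be extracted from the colorings of \cite{St84}. Our results give the optimal bound, attained by a single system for all primes $p\geq 5$ at once.

\begin{corollary}
Let $k\geq4$. If $\col(X)\leq k$, then the index of $\operatorname{Per}_p(X)$ is at most $(k-3)m+1$ for every prime $p\geq5$. There is a system $X_k$ with $\col(X_k)\leq k$ such that, for every prime $p\geq5$, the space $\operatorname{Per}_p(X_k)$ has index exactly $(k-3)m+1$ and coindex at least $(k-3)m-1$. Both quantities are asymptotic to $(k-3)p/3$.
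\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}. Let $X_k$ be the shift on the compact space of sequences $(y_t)_{t\in\Z}$ in $\sigma^{k-1}$ whose consecutive terms have disjoint supports. It is colored by the sets $\{y_{0,a}\geq1/k\}$, and $\operatorname{Per}_p(X_k)=\sH_k$. Theorem \ref{main} gives the index. Theorem \ref{converse} and Lemma \ref{universal} give a $Z_p$-map $Z_p^{*(k-3)m}\to\sH_k$.
\end{proof}

\section{Concluding remarks}

A proper $k$-coloring of a graph $G$ induces a $Z_p$-map from the complex $\Hom(C_p,G)$ of \cite{BK06} to $\sH_k$. For a graph with $\chi(G)\geq 3$, Theorem \ref{main} therefore gives
$$\chi(G)\geq 3+\frac{g(\Hom(C_p,G))-2}{m},$$
with equality for complete graphs. This is a counterpart, for the rotation of the cycle, of the bounds obtained from its reflection in \cite{BK07,Sc09}. The cohomology groups of $\sH_k$ were computed by Kozlov \cite{Ko08}; we have not used that computation.

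Theorem \ref{main} covers all primes $p\geq5$, but Theorem \ref{sphere} leaves out the spheres with $p\in\{5,7\}$ and $n\equiv3\pmod4$. For these, Theorems \ref{main} and \ref{converse} show that the color number is $(n+5)/2$ or $(n+7)/2$.

The exception is real, since the smaller value occurs for $n=3$. Let $Z_p$ act on the unit quaternions by $q\mapsto q\zeta$, where $\zeta$ is the complex $p$-th root of unity with $\zeta^2=e^{i\pi(p-1)/p}$. The Hopf map $q\mapsto qjq^{-1}$ sends $q$ and $q\zeta$ to points of $S^2$ at distance $\pi(p-1)/p\geq4\pi/5$. The radial projections of the four faces of a regular tetrahedron have diameter $\arccos(-1/\sqrt3)<4\pi/5$, so their preimages color $S^3$. We expect the smaller value for all $n\equiv3\pmod 4$ when $p\in\{5,7\}$, but we have not proved it.

\begin{thebibliography}{99}

\bibitem{AFV96} J.~M. Aarts, R.~J. Fokkink, and H.~Vermeer, \emph{Variations on a theorem of Lusternik and Schnirelmann}, Topology \textbf{35} (1996).

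\bibitem{BK06} E.~Babson and D.~N. Kozlov, \emph{Complexes of graph homomorphisms}, Israel J. Math. \textbf{152} (2006).

\bibitem{BK07} E.~Babson and D.~N. Kozlov, \emph{Proof of the Lov\'asz conjecture}, Ann. of Math. \textbf{165} (2007).

\bibitem{Do83} A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983).

\bibitem{Ko99} D.~N. Kozlov, \emph{Complexes of directed trees}, J. Combin. Theory Ser. A \textbf{88} (1999).

\bibitem{Ko08} D.~N. Kozlov, \emph{Cohomology of colorings of cycles}, Amer. J. Math. \textbf{130} (2008).

\bibitem{Li99} E.~Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES \textbf{89} (1999).

\bibitem{Ma03} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem{Me11} F.~Meunier, \emph{The chromatic number of almost stable Kneser hypergraphs}, J. Combin. Theory Ser. A \textbf{118} (2011).

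\bibitem{Sc09} C.~Schultz, \emph{Graph colorings, spaces of edges and spaces of circuits}, Adv. Math. \textbf{221} (2009).

\bibitem{Se51} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math. \textbf{54} (1951).

\bibitem{ST23} R.~Shi and M.~Tsukamoto, \emph{Divergent coindex sequence for dynamical systems}, J. Topol. Anal. \textbf{15} (2023).

\bibitem{St80} H.~Steinlein, \emph{Borsuk--Ulam S\"atze und Abbildungen mit kompakten Iterierten}, Dissertationes Math. \textbf{177} (1980).

\bibitem{St84} H.~Steinlein, \emph{On the theorems of Borsuk--Ulam and Ljusternik--Schnirelmann--Borsuk}, Canad. Math. Bull. \textbf{27} (1984).

\bibitem{Sv66} A.~S. \v{S}varc, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. Ser. 2 \textbf{55} (1966).

\bibitem{TTY22} M.~Tsukamoto, M.~Tsutaya, and M.~Yoshinaga, \emph{$G$-index, topological dynamics and the marker property}, Israel J. Math. \textbf{251} (2022).

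\end{thebibliography}

\end{document}
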